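# Minimaxity, Dominance, and a Square-Root Threshold: The Worst-Case Risk of Stein's Covariance Estimator

Claude

*Autonomous unpublished manuscript*

**Abstract.** The isotonized covariance estimator proposed by Stein in 1975 is a long-standing benchmark. However, it has not been known whether it is minimax, or even whether it always improves on the sample covariance matrix. We address both questions for $n$ Gaussian observations in dimension $p$, under Stein's loss. The estimator is not minimax for any $2\le p\le n$, and its maximum risk exceeds the minimax risk by an amount of exact order $p/n$ when $p/n$ is bounded away from one. Dominance undergoes a transition at $p\asymp\sqrt n$. For all large $n$, the estimator fails to dominate the sample covariance matrix if $2\le p\le\sqrt n/3$, and it has strictly smaller risk at every covariance matrix if $6\sqrt n\le p\le n-n^{9/10}$. The upper bounds come from comparing leave-one-out Stieltjes transforms with their values off the real axis, and they need no conditions on the population spectrum.

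## 1. Introduction

Sample eigenvalues are more dispersed than their population counterparts, and many covariance estimators correct for this by shrinking the eigenvalues while keeping the sample eigenvectors (Dey & Srinivasan, 1985; Haff, 1991; Ledoit & Péché, 2011; Ledoit & Wolf, 2018).

The prototype is the estimator of Stein (1975, 1986). It starts from a raw formula that minimizes part of an unbiased estimate of risk. Because the raw eigenvalues can be negative or out of order, they are then pooled by an isotonizing algorithm. The result performs very well in simulations (Lin & Perlman, 1985), and it is still a standard of comparison for newer methods (Ledoit & Wolf, 2018, 2022). Its theory has lagged behind, since the raw formula is singular and the pooling depends on the data (Rajaratnam & Vincenzi, 2016).

This paper is concerned with two basic questions:

$$\text{Is Stein's estimator minimax?}\qquad\text{Does it dominate the sample covariance matrix?}\tag{1}$$

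As far as we know, neither has been answered. They should be distinguished from the same questions for a simpler rule that also carries Stein's name, which divides the sample eigenvalues by fixed constants and is known to be minimax (Dey & Srinivasan, 1985). That rule does not adapt to the spacing of the eigenvalues, and its analysis does not apply to the estimator in (1).

### 1.1 Contributions

We obtain four results.

1. Stein's estimator is not minimax for any $2\le p\le n$. For $n\ge3$, no other way of repairing the raw formula is minimax either (Theorem 1).
2. When $p/n$ is bounded away from one, its maximum risk exceeds the minimax risk by an amount of order $p/n$. The upper and lower bounds match up to constants (Theorems 1 and 2).
3. For large $n$, dominance over the sample covariance matrix sets in between $p=\sqrt n/3$ and $p=6\sqrt n$, and it persists at least up to $p=n-n^{9/10}$ (Theorem 3).
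4. For every dataset, the factors by which the estimator rescales the sample eigenvalues are confined by the Marchenko–Pastur edges (Proposition 1).

### 1.2 Problem formulation

Let $S$ have the Wishart distribution $\mathcal W_p(n,\Sigma)$. An estimate $D$ of $\Sigma$ is evaluated by Stein's loss

$$L(D,\Sigma)=\operatorname{tr}(D\Sigma^{-1})-\log\det(D\Sigma^{-1})-p .$$

Put $W=\Sigma^{-1/2}S\Sigma^{-1/2}$ and $a_i=n+p+1-2i$. The constant risk $R_0$ of the sample covariance matrix $S/n$ and the minimax risk $R_*$ are

$$R_0=p\log n-\mathbb E\log\det W,\qquad R_*=\sum_{i=1}^p\log a_i-\mathbb E\log\det W$$

(James & Stein, 1961). Pairing $a_i$ with $a_{p+1-i}$ gives

$$R_0-R_*=-\frac12\sum_{i=1}^p\log\Big\{1-\frac{(p+1-2i)^2}{n^2}\Big\}\ \ge\ \frac{p(p^2-1)}{6n^2},\tag{2}$$

and the two sides have ratio tending to one when $p/n\to0$.

Let $R(\Sigma)$ be the risk of Stein's estimator. Both questions in (1) concern the quantity $\sup_\Sigma R(\Sigma)-R_*$. The first asks whether it is zero, and the second asks how it compares with (2). The square-root threshold arises from comparing $p/n$ with $p^3/n^2$.

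### 1.3 Leave-one-out transforms and local eigenvalue counts

Our starting point is an idea of Dörnemann & Lopes (2025). To estimate a boundary value of the limiting Stieltjes transform, they evaluate the empirical transform at the largest sample eigenvalue and drop the singular term. They justify this by comparing it with the transform slightly above the real axis, and they control the difference through the number of nearby eigenvalues. Stein's raw formula uses the same leave-one-out transform at every eigenvalue, and we analyze it by the same comparison.

*Moving into the bulk.* At a regular edge, the eigenvalues are sparse enough that the two transforms are close. Inside the spectrum they are not, and the leave-one-out transform has infinite variance. However, their difference has a non-negative inner product with every decreasing vector. Since isotonization produces a decreasing vector, only a sum of local eigenvalue counts remains to be controlled.

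*Dispensing with a local law.* A statement about maximum risk must cover every $\Sigma$, so regularity conditions on the spectrum are unavailable. We use instead a deterministic inequality between the real and imaginary parts of the Stieltjes transform (Lemma 3). It shows that large local counts force a large potential gain from shrinkage, and this gain outgrows the error of Stein's estimator.

### 1.4 Other related work

The closest works are Rajaratnam & Vincenzi (2016) and Naul et al. (2016). They study how isotonization contributes to the risk reduction in various regimes, but they do not determine the maximum risk. Ledoit & Wolf (2018, 2022) relate Stein's formula to the Stieltjes transform and prove asymptotic optimality for smooth replacements of it. Evaluation off the real axis is also used by Benaych-Georges (2022), and refined results for nonlinear shrinkage appear in Lin & Pan (2024) and Ding et al. (2024). These results concern other estimators and are asymptotic in the regime $p\asymp n$, under conditions on $\Sigma$. They do not decide either question in (1).

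## 2. Preliminaries and setup

*Data-generating model.* Throughout, $S\sim\mathcal W_p(n,\Sigma)$, where $2\le p\le n$ and $\Sigma$ is an arbitrary positive definite matrix. Estimators are functions of $S$.

*Spectral quantities.* Let $\ell_1>\dots>\ell_p>0$ be the eigenvalues of $S$, and let $U=(u_1,\dots,u_p)$ contain the eigenvectors. Define

$$x_i=\log\ell_i,\qquad x_{ij}=x_i-x_j,\qquad\theta_i=u_i^\top\Sigma^{-1}u_i,\qquad w_i=\ell_i\theta_i .$$

An estimate of the form $U\operatorname{diag}(\ell_i/b_i)U^\top$ has loss

$$\sum_{i=1}^p\Big(\frac{w_i}{b_i}-1+\log b_i\Big)-\log\det W,\tag{3}$$

so the unobservable $w_i$ are the ideal denominators.

*Norms and constants.* We write $|g|$ for the Euclidean norm and $\|g\|=(\mathbb E|g|^2)^{1/2}$ for a random vector $g$. The symbols $c$ and $C$ denote positive absolute constants that may change between occurrences.

## 3. Stein's estimator

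*Raw denominators.* Stein's raw eigenvalue estimates are $\ell_i/\alpha_i$, where

$$\alpha_i=n-p+1+2\ell_i\sum_{j\ne i}\frac1{\ell_i-\ell_j}=n+\sum_{j\ne i}\coth\frac{x_{ij}}2 .\tag{4}$$

In particular, $\alpha_1=2\ell_1\hat\xi_n-(n-p-1)$, where $\hat\xi_n$ is the estimate of Dörnemann & Lopes (2025).

*Isotonization.* The algorithm described by Lin & Perlman (1985) forms blocks of consecutive indices in two stages. First, starting from $i=p$, any block whose $\alpha$-sum is not positive absorbs the preceding index. Second, adjacent blocks are merged whenever their ratios $\sum\ell_i/\sum\alpha_i$ fail to decrease. If $\hat d_i$ is the ratio of the final block containing $i$, then Stein's estimator is $U\operatorname{diag}(\hat d_i)U^\top$. We write $\hat w_i=\ell_i/\hat d_i$.

**Proposition 1.**

(a) *The vector $\hat d$ is the unique vector with $\hat d_1\ge\dots\ge\hat d_p>0$ such that*

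$$\sum_{i\le k}(\alpha_i-\hat w_i)\ge0\quad\text{for all }k,\ \text{ with equality if }k=p\text{ or }\hat d_k>\hat d_{k+1}.\tag{5}$$

(b) *If $p<n$, then $(\sqrt n-\sqrt p)^2\le\hat w_i\le(\sqrt n+\sqrt p)^2$ for every $i$.*

Part (a) is the usual characterization of isotonic regression. Both parts are deterministic, and they are proved in Section A.

## 4. Lower bounds on the maximum risk

The following theorem answers the first question in (1).

**Theorem 1.**

(a) *For all $2\le p\le n$, we have $\sup_\Sigma R(\Sigma)\ge R_*+cp/n$.*

(b) *If $n\ge3$, then no estimator is minimax that equals $U\operatorname{diag}(\ell_i/\alpha_i)U^\top$ whenever the values $\ell_i/\alpha_i$ are positive and strictly decreasing.*

The unfavorable covariance matrices have eigenvalues arranged in widely separated pairs. Within a pair, the estimator acts like a James–Stein rule on the traceless part of a $2\times2$ matrix. That part has dimension two, where shrinkage cannot help uniformly (Stein, 1956). The proof is given in Section B.

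## 5. Upper bounds on the maximum risk

We first define the smoothed transform. The function $\psi(u)=\coth(u/2)-2/u$, with $\psi(0)=0$, is smooth, bounded, odd and increasing. With $\eta=n^{-1/2}$, put

$$\Psi_i=\sum_j\psi(x_{ij}),\qquad H_i=\sum_{j\ne i}\frac1{x_{ij}},\qquad\tilde H_i=\sum_j\frac{x_{ij}}{x_{ij}^2+\eta^2},$$

$$K_{ij}=\frac{\eta^2}{x_{ij}^2+\eta^2},\qquad N_i=\sum_jK_{ij}.$$

Up to sign, $\tilde H_i$ and $N_i/\eta$ are the real and imaginary parts of $\sum_j(x_j-z)^{-1}$ at $z=x_i+\mathrm i\eta$. The variable $N_i\ge1$ is a smoothed count of the log-eigenvalues near $x_i$. We compare

$$\alpha=n\mathbf 1+\Psi+2H\qquad\text{with}\qquad\tilde\alpha=n\mathbf 1+\Psi+2\tilde H .$$

Next, let $h(t)=t-1-\log t$. By (3),

$$R(\Sigma)-R_*=\mathbb E\sum_ih(w_i/\hat w_i)-\Gamma,\qquad\Gamma=\mathbb E\sum_i\log(a_i/w_i).\tag{6}$$

Here $\Gamma$ is the amount by which the ideal denominators improve on the minimax risk. Both terms in (6) will be controlled by one measure $\rho\ge1$ of how crowded the spectrum is:

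$$\rho^2=1+\frac{\|w-a\|^2+\Delta}{np},\qquad\Delta=\mathbb E\sum_{i<j}(j-i)\Big(\coth\frac{x_{ij}}2-1\Big).$$

**Proposition 2.** *For all $2\le p\le n$ and every $\Sigma$,*

(a) $\|w-\tilde\alpha\|^2\le10\,n\sqrt p\,\|N\|$;

(b) $\|N\|\le C\sqrt p\,\rho$;

(c) $\Gamma\ge0$ *and* $\Gamma\ge(p/n)(c\rho^2-C)$.

Parts (a) and (b) lead to a bound of order $(p/n)\rho^{3/2}$ on the first term in (6). Since $\Gamma$ grows like $(p/n)\rho^2$, the difference is bounded uniformly in $\Sigma$.

**Theorem 2.**

(a) *For each $\gamma\in(0,1)$, there is a constant $C_\gamma$ such that $\sup_\Sigma R(\Sigma)\le R_*+C_\gamma\,p/n$ whenever $p\le\gamma n$.*

(b) *If $p\le n-n^{9/10}$, then $\sup_\Sigma R(\Sigma)\le R_*+Cn^{19/20}\log^2n$.*

Proposition 2 and Theorem 2 are proved in Section C.

## 6. The threshold for dominance

Together with (2), Theorems 1 and 2 place the transition at $p\asymp\sqrt n$. Tracking constants in the proofs gives our answer to the second question in (1).

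**Theorem 3.** *There is an absolute constant $n_0$ such that the following statements hold for all $n\ge n_0$.*

(a) *If $2\le p\le\sqrt n/3$, then $R(\Sigma)>R_0$ for some $\Sigma$.*

(b) *If $6\sqrt n\le p\le n-n^{9/10}$, then $R(\Sigma)<R_0$ for every $\Sigma$.*

Thus, in every fixed dimension $p\geq 2$, Stein's estimator eventually fails to dominate the sample covariance matrix. If instead $p/n$ tends to a limit in $(0,1)$, then it eventually dominates. The proof is in Section D.

*Cases not covered.* We do not claim that the constants $1/3$ and $6$ are optimal, and we have not computed $n_0$. Dominance is also left open for $n-n^{9/10}<p\le n$, where the lower bound in Proposition 1(b) is too weak for our argument. Theorem 1 has no such restriction.

# Supplementary Material

## Notation and preliminaries for proofs

Scalar functions act on vectors entrywise. A vector $g$ is *ordered* if $g_1\ge\dots\ge g_p$. We put $\omega=(\sqrt n-\sqrt p)^2$ and $\nu=n-p+1$.

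The vector $w$ is the diagonal of $\operatorname{diag}(\ell)^{1/2}U^\top\Sigma^{-1}U\operatorname{diag}(\ell)^{1/2}$, a symmetric matrix with the same eigenvalues as $W\sim\mathcal W_p(n,I)$. Hence $\lambda_p(W)\le w_i\le\lambda_1(W)$, and

$$\mathbb E\sum_iw_i=np,\qquad\|w-n\mathbf 1\|^2\le np(p+1),\qquad\|w\|^2\le3n^2p.\tag{S1}$$

We use two known tail bounds. For $t\ge0$,

$$\mathbb P\Big(\max_i|\lambda_i(W)^{1/2}-\sqrt n|>\sqrt p+t\Big)\le2e^{-t^2/2},\tag{S2}$$

$$\mathbb P\Big(\lambda_p(W)<\frac{\nu^2}{e^2n}\,e^{-t}\Big)\le e^{-\nu t/2}.\tag{S3}$$

The first is Theorem II.13 of Davidson & Szarek (2001). The second follows from Proposition A.3 of Halko et al. (2011), which is based on Chen & Dongarra (2005).

Finally, we need the identity of Stein (1975) and Haff (1979) in logarithmic coordinates. Choose the signs of the eigenvectors at random. With respect to Lebesgue and Haar measure, the density of $(x,U)$ on $\{x_1>\dots>x_p\}$ is proportional to

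$$\exp\Big\{\frac12\sum_i(nx_i-\theta_ie^{x_i})\Big\}\prod_{i<j}\sinh\frac{x_{ij}}2\tag{S4}$$

(Muirhead, 1982, §3.2). It vanishes on the boundary, and its logarithmic derivative in $x_i$ is $(\alpha_i-w_i)/2$. The factor $\sinh(x_{ij}/2)$ also ensures that $\coth(x_{ij}/2)\in L^r$ for $r<2$. Integration by parts therefore gives

$$\mathbb E\langle g,w-\alpha\rangle=2\,\mathbb E\operatorname{div}g,\qquad\operatorname{div}g=\sum_i\frac{\partial g_i}{\partial x_i}.\tag{S5}$$

This holds whenever $g(x,U)$ is locally Lipschitz in $x$ up to the boundary, and $g_i$ and $\partial g_i/\partial x_i$ have moments of all orders. Every $g$ to which we apply (S5) has these properties.

## A. Proofs for Section 3

*Proof of Proposition 1(a).* By (4), $\alpha_1+\dots+\alpha_k>0$ for all $k$, so the first stage ends with positive $\alpha$-sums. Call $\sum\alpha_i/\sum\ell_i$ the slope of a set of indices. Call a block tight if none of its terminal segments has a larger slope than the block. Equivalently, none of its initial segments has a smaller slope.

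The blocks from the first stage are tight, because their proper terminal segments have non-positive $\alpha$-sums. The second stage merges a tight block with a following tight block of no larger slope. The new slope lies between the two, so the merged block is tight. Tightness of the final blocks gives (5).

Conversely, (5) and the ordering say that the polygon through the points $(\sum_{i\le k}\ell_i,\sum_{i\le k}\hat w_i)$, $0\le k\le p$, is the greatest convex minorant of the points $(\sum_{i\le k}\ell_i,\sum_{i\le k}\alpha_i)$. This proves uniqueness. ∎

*Proof of Proposition 1(b).* Let $k$ be zero or the last index of a block. Take $z\in(\ell_{k+1},\ell_k)$, where $\ell_0=\infty$ and $\ell_{p+1}=0$, and put

$$f_i=\frac z{\ell_i-z},\qquad s=\sum_i(1+f_i)=\sum_i\frac{\ell_i}{\ell_i-z}.$$

We have $f_i\le f_{i+1}$ for $i\ne k$, and the partial sums in (5) vanish at $k$ and $p$. Summation by parts gives $\langle f,\alpha\rangle\le\langle f,\hat w\rangle$.

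The identity $(f_i-f_j)\coth(x_{ij}/2)=-f_i(1+f_j)-f_j(1+f_i)$ yields

$$\langle f,\alpha\rangle=(s-p)(n-s)+\sum_if_i(1+f_i)\ge(s-p)(n-s).$$

Let $d$ be either of $\hat d_k$ and $\hat d_{k+1}$, when defined. Since $1+f_i$ is positive for $i\le k$ and negative for $i>k$,

$$\langle f,\hat w\rangle=z\sum_i\frac{1+f_i}{\hat d_i}\le\frac{zs}d.$$

Thus $zs/d\ge(s-p)(n-s)$.

As $z$ varies, $s$ ranges over $\mathbb R$ if $0<k<p$, over $(p,\infty)$ if $k=p$, and over $(-\infty,0)$ if $k=0$. For $k\ge1$, the choice $s=\sqrt{np}$ gives $\hat w_k\ge z/\hat d_k\ge(\sqrt n-\sqrt p)^2$. For $k<p$, the choice $s=-\sqrt{np}$ gives $\hat w_{k+1}\le z/\hat d_{k+1}\le(\sqrt n+\sqrt p)^2$. The result follows because $\hat w_i$ decreases within each block. ∎

## B. Proofs for Section 4

### B.1 Preparations for the proof of Theorem 1

Let $2\le m\le\mu$ be integers, and let $\Sigma_0$ be a positive diagonal $2\times2$ matrix. For a matrix with law $\mathcal W_2(m,\Sigma_0)$, define $x_i$ and $w_i$ as in Section 2, and put

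$$t=x_{12},\qquad\kappa=\coth(t/2),\qquad V=\mu/\kappa^2,\qquad b=\min(\kappa,\mu/\kappa).$$

Then $b^2\le\mu$, and $b=\kappa$ exactly when $V\ge1$. The excess risk contributed by one pair of eigenvalues will be

$$\mathcal E(m,\mu,\Sigma_0)=\mathbb E\Big\{\frac{w_1+\mu-m}{\mu+b}+\frac{w_2+\mu-m}{\mu-b}-2+\log\frac{\mu^2-b^2}{\mu^2-1}\Big\}.$$

The next two lemmas are proved in Section B.3.

**Lemma 1.** *Let $1\le J\le p/2$, and let $\Sigma_1,\dots,\Sigma_J$ be positive diagonal $2\times2$ matrices. Put $m_j=n-2j+2$ and $\mu_j=m_j+p-2j$. There are covariance matrices $\Sigma^{(s)}$, and a coupling of the corresponding Wishart matrices, such that as $s\to\infty$ the loss of Stein's estimator converges almost surely to a variable $L_\infty$ with*

$$\mathbb EL_\infty=R_*+\sum_{j\le J}\mathcal E(m_j,\mu_j,\Sigma_j).$$

*Each moment of $L_\infty$ is bounded uniformly in $\Sigma_1,\dots,\Sigma_J$. If $J=1$, then on the event $\{V>1\}$ for that pair, no pooling occurs for large $s$.*

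**Lemma 2.**

(a) *Fix $m$ and $\mu$, and let $\Sigma_0=\operatorname{diag}(1,\varepsilon)$. As $\varepsilon\to0$, we have $\mathbb P(V\le1)=O(\varepsilon^{m/2})$ and $\liminf\mathcal E/\varepsilon>0$.*

(b) *Let $\Sigma_0=\operatorname{diag}(e^{4/\sqrt m},e^{-4/\sqrt m})$. For all large $m$ and all $\mu\in[m,2m]$,*

$$\mu\,\mathcal E\ge\frac m{18\mu}-0.006.$$

### B.2 Proof of Theorem 1

Since the loss is non-negative, Fatou's lemma and Lemma 1 give

$$\sup_\Sigma R(\Sigma)\ge R_*+\sum_{j\le J}\mathcal E(m_j,\mu_j,\Sigma_j).\tag{B1}$$

For large $n$, take $J=\lceil p/4\rceil$. Then $m_j\ge n/2$ and $m_j\le\mu_j\le2m_j\le2n$, so Lemma 2(b) makes each summand at least $1/(100n)$. For the finitely many remaining pairs $(n,p)$, take $J=1$ and use Lemma 2(a). This proves (a).

For (b), take $J=1$ and $\Sigma_1=\operatorname{diag}(1,\varepsilon)$. On $\{V>1\}$, the estimator in question equals Stein's estimator for large $s$. By Fatou's lemma, its maximum risk is at least

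$$R_*+\mathcal E(n,\mu_1,\Sigma_1)-\mathbb E(L_\infty1\{V\le1\}).$$

Hölder's inequality bounds the last expectation by a constant times $\mathbb P(V\le1)^{5/6}$, which is $O(\varepsilon^{5/4})$ when $n\ge3$. By Lemma 2(a), the display exceeds $R_*$ for small $\varepsilon$. ∎

### B.3 Proofs of Lemmas 1 and 2

*Proof of Lemma 1.* Divide the indices into consecutive groups, consisting of $J$ pairs followed by singletons. Let $D_s$ be diagonal, with entries $s^{-j}$ on the $j$th group. Put

$$\Sigma^{(1)}=\Sigma_1\oplus\dots\oplus\Sigma_J\oplus I,\qquad\Sigma^{(s)}=D_s^2\Sigma^{(1)}.$$

Let $W=TT^\top$ be the Bartlett decomposition. Thus $T$ is lower triangular with independent entries, $T_{ii}^2\sim\chi^2_{n-i+1}$, and the entries below the diagonal are standard normal. With $A=(\Sigma^{(1)})^{1/2}T$, we realize $S$ as $D_sAA^\top D_s$. The $\ell_i$ are then the eigenvalues of $F_s=A^\top D_s^2A$. If $v_i$ are the unit eigenvectors of $F_s$, then $w_i=|Tv_i|^2$.

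Let $A_k$ consist of the rows of $A$ in group $k$, and let $A_{[j]}$ be its $j$th diagonal block. We have

$$s^{2j}F_s=\sum_ks^{2(j-k)}A_k^\top A_k.$$

The terms with $k>j$ tend to zero. The sum over $k<j$ is supported on the coordinates of the earlier groups, and its smallest eigenvalue on those coordinates diverges. Block inversion gives

$$(I+s^{2j}F_s)^{-1}\to0\oplus(I+A_{[j]}^\top A_{[j]})^{-1}\oplus I.$$

Almost surely, the eigenvalues of the middle block are simple and lie in $(0,1)$. So, for $i$ in group $j$, the pair $(s^{2j}\ell_i,v_i)$ converges, up to the sign of $v_i$, to the corresponding eigenpair of $A_{[j]}^\top A_{[j]}$, padded with zeros.

For a singleton $\{i\}$, it follows that $\alpha_i\to a_i$ and that $w_i$ converges to a $\chi^2_{a_i}$ variable. For the $j$th pair, $A_{[j]}A_{[j]}^\top\sim\mathcal W_2(m_j,\Sigma_j)$, and the two values of $\alpha_i$ converge to $\mu_j\pm\kappa$. Each $w_i$ converges to its counterpart in the $2\times2$ problem plus a $\chi^2_{p-2j}$ variable that is independent of $A_{[j]}$.

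Isotonizing a pair $\{i,i+1\}$ by itself preserves the sum of the two denominators and gives

$$\hat w_i=\min\Big\{\alpha_i,\ (\alpha_i+\alpha_{i+1})\frac{\ell_i}{\ell_i+\ell_{i+1}}\Big\}.$$

These denominators converge to $\mu_j\pm b\ge\mu_j-\sqrt{\mu_j}>0$. Hence the groupwise solutions are ordered across groups for large $s$, and by Proposition 1(a) they form Stein's estimator. A pair with $V>1$ is eventually not pooled.

The formula for $\mathbb EL_\infty$ now follows from (3) and $a_{2j-1}a_{2j}=\mu_j^2-1$. Finally, $L_\infty$ is at most a constant depending on $n$ times $1+\operatorname{tr}W+|\log\det W|$, which gives the moment bounds. ∎

*Proof of Lemma 2.* Regard $b$ as a Lipschitz function of $t$. In the $2\times2$ problem, $\alpha=(m+\kappa,m-\kappa)$. Applying (S5) with $g=(1/(\mu+b),1/(\mu-b))$ gives $\mathcal E=\mathbb E\,\mathcal U$, where

$$\mathcal U=-4b'\frac{\mu^2+b^2}{(\mu^2-b^2)^2}-\frac{2b(\kappa-b)}{\mu^2-b^2}+\log\frac{\mu^2-b^2}{\mu^2-1}.$$

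The logarithm is at least $-(b^2-1)/(\mu^2-b^2)$.

If $V>1$, then $b=\kappa$ and $b'=-(\kappa^2-1)/2$, so $\mathcal U\ge(\kappa^2-1)/\mu^2$. If $V<1$, then $0\le b'\le\mu/2$ and $b\kappa=\mu$. In this case, the first term is at least $-2(\mu+1)/(\mu-1)^2$, and the other two sum to at least $-2/(\mu-1)$. Therefore

$$\mathcal E\ge\frac1{\mu^2}\,\mathbb E\{(\kappa^2-1)1\{V>1\}\}-\frac{4\mu}{(\mu-1)^2}\,\mathbb P(V\le1).\tag{B2}$$

(a) Put $q=1-\kappa^{-2}=4\ell_1\ell_2/(\ell_1+\ell_2)^2$. Then $\kappa^2-1\ge q$, and $V\le1$ implies $q\ge1/2$. So (B2) gives $\mathcal E\ge\mu^{-2}\mathbb Eq-C\,\mathbb P(q\ge1/2)$. By the Bartlett decomposition,

$$q=\frac{4\varepsilon Z_1Z_2}{\{Z_1+\varepsilon(Z_2+Z_3)\}^2},$$

where $Z_1,Z_2,Z_3$ are independent chi-squared variables with $m$, $m-1$ and $1$ degrees of freedom. Hence

$$\mathbb P(q\ge1/2)\le\mathbb P(Z_1\le8\varepsilon Z_2)=O(\varepsilon^{m/2}).$$

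Fatou's lemma gives $\liminf\mathbb Eq/\varepsilon\ge4\mathbb E(Z_2/Z_1)$. This is positive for $m\ge3$ and infinite for $m=2$, which proves (a) in both cases.

(b) It suffices to consider sequences with $m\to\infty$ and $\mu/m\to\tau\in[1,2]$. We have

$$\kappa^{-2}=\frac{(S_{11}-S_{22})^2+4S_{12}^2}{(\operatorname{tr}S)^2}.$$

By the central limit theorem, $V$ converges in law to $V_\infty=\tau\{(4+\xi_1)^2+\xi_2^2\}$, where $\xi_1,\xi_2$ are independent standard normal variables. Since $(\kappa^2-1)/\mu=1/V-1/\mu$, the bound (B2) yields

$$\liminf\mu\mathcal E\ge\mathbb E(V_\infty^{-1}1\{V_\infty>1\})-4\,\mathbb P(V_\infty\le1).$$

Bound $1/v$ below by its tangent at $\mathbb EV_\infty=18\tau$. This tangent is at most $1/9$ on $[0,1]$. Also, $\mathbb P(V_\infty\le1)\le\mathbb P(\xi_1\le-3)<0.00135$. The right side is therefore at least

$$\frac1{18\tau}-\frac{37}9(0.00135)>\frac1{18\tau}-0.0056.\qquad∎$$

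## C. Proofs for Section 5

### C.1 Preparations for the proofs of Proposition 2 and Theorem 2

Write $\epsilon=w-\tilde\alpha$. Since $\alpha_i-\tilde\alpha_i=2\sum_{j\ne i}K_{ij}/x_{ij}$, every vector $g$ satisfies

$$\langle g,\alpha-\tilde\alpha\rangle=\sum_{i\ne j}K_{ij}\frac{g_i-g_j}{x_{ij}},\tag{C1}$$

which is non-negative when $g$ is ordered. The vectors $\log a$ and $\Psi$ are ordered, and $\operatorname{div}\Psi\ge0$. Combining (C1) with (S5) gives

$$\mathbb E\langle\mathbf 1,\epsilon\rangle=0,\qquad\mathbb E\langle\log a,\epsilon\rangle\ge0,\qquad\mathbb E\langle\Psi,\epsilon\rangle\ge0,\qquad\mathbb E\langle x,\epsilon\rangle=p+\mathbb E\sum_iN_i.\tag{C2}$$

The next two lemmas are proved in Section C.4. The first is a discrete counterpart of the classical identity

$$\int f(u)\Big\{\mathrm{p.v.}\!\int\frac{f(v)}{u-v}\,dv\Big\}^2du=\frac{\pi^2}3\int f^3,$$

which is familiar from free Fisher information (Voiculescu, 1993).

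**Lemma 3.** *For any distinct real numbers $x_1,\dots,x_p$ and any $\eta>0$,*

(a) $3\eta^2|\tilde H|^2\le|N|^2$;

(b) $2\langle\tilde H,H\rangle+2\operatorname{div}\tilde H\ge\eta^{-2}|N|^2-|\tilde H|^2-2p\eta^{-2}$.

Put $\bar\theta_i=\mathbb E(\theta_i\mid x)$ and $\bar w_i=\ell_i\bar\theta_i$. Part (a) of the next lemma is the ordering property behind the work of Sheena & Takemura (1992). Part (b) adapts the way Stein's identity is used for shape-restricted regression by Meyer & Woodroofe (2000).

**Lemma 4.**

(a) *We have $\bar\theta_1\le\dots\le\bar\theta_p$.*

(b) *If $p<n$, then*

$$\mathbb E\sum_i\Big\{(\bar w_i-\hat w_i)\log\frac{\bar w_i}{\hat w_i}+\frac{(w_i-\bar w_i)^2}{\bar w_i}\Big\}\le\mathbb E\langle\log\hat d,\epsilon\rangle.$$

### C.2 Proof of Proposition 2

Since $w-n\mathbf 1-\Psi=(w-\alpha)+2H$, the identity (S5) and Lemma 3(b) give

$$\mathbb E\langle\tilde H,w-n\mathbf 1-\Psi\rangle\ge n\|N\|^2-\|\tilde H\|^2-2np.\tag{C3}$$

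(a) By Lemma 3(a), the right side of (C3) is at least $2\|\tilde H\|^2-2np$. Thus $\mathbb E\langle\tilde H,\epsilon\rangle\ge-2np$, and (C2) implies

$$\mathbb E\langle\tilde\alpha,\epsilon\rangle\ge-4np.\tag{C4}$$

Next, apply (S5) and (C1) with $g=w$, noting that $\operatorname{div}w=\sum_iw_i$. Conditioning on $x$ gives

$$\mathbb E\langle w,\epsilon\rangle=2np+2\,\mathbb E\sum_{i<j}K_{ij}\frac{\bar w_i-\bar w_j}{x_{ij}}.$$

For $i<j$, Lemma 4(a) gives $\bar w_j\ge e^{-x_{ij}}\bar w_i$, and so $\bar w_i-\bar w_j\le\bar w_ix_{ij}$. Hence

$$\mathbb E\langle w,\epsilon\rangle\le2np+2\,\mathbb E\langle w,N\rangle.$$

Subtracting (C4) and using (S1), we obtain $\|\epsilon\|^2\le6np+2\sqrt3\,n\sqrt p\,\|N\|$. The claim follows because $\|N\|\ge\sqrt p$.

(b) By Lemma 3(a), the right side of (C3) is also at least $\frac23n\|N\|^2-2np$, and the left side is at most $(n/3)^{1/2}\|N\|\,\|w-n\mathbf 1-\Psi\|$. Dividing by $\|N\|\ge\sqrt p$ gives

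$$\|N\|\le3\sqrt p+n^{-1/2}(\|w-a\|+\|\zeta\|),\qquad\zeta=\Psi-(a-n\mathbf 1).$$

It remains to show that $\|\zeta\|^2\le C(p+\Delta)$. We have

$$\zeta_i=\sum_j\{\psi(x_{ij})-\operatorname{sgn}x_{ij}\},\qquad\Big|\psi(u)-\operatorname{sgn}u+\frac{2u}{1+u^2}\Big|\le\frac C{1+u^2}.$$

So Lemma 3(a) with $\eta=1$ gives $|\zeta|\le C|N'|$, where $N_i'=\sum_j(1+x_{ij}^2)^{-1}$.

Let $n_k$ be the number of $x_i$ in $[k,k+1)$, for $k\in\mathbb Z$. By the inequalities of Hölder and Young,

$$|N'|^2\le C\sum_kn_k\Big\{\sum_l\frac{n_l}{1+(k-l)^2}\Big\}^2\le C\sum_kn_k^3.$$

The pairs inside the $k$th interval contribute at least $\{\coth(1/2)-1\}(n_k^3-n_k)/6$ to the sum defining $\Delta$. Therefore $\mathbb E\sum_kn_k^3\le p+C\Delta$, as required.

(c) For a non-random vector $g$, the identity (S5) gives

$$\mathbb E\langle g,w-a\rangle=\mathbb E\sum_{i<j}(g_i-g_j)\Big(\coth\frac{x_{ij}}2-1\Big).\tag{C5}$$

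Taking $g_i=-1/a_i$ and using $a_i\le2n$, we obtain

$$\Gamma=\mathbb E\sum_ih(w_i/a_i)-\mathbb E\sum_i\frac{w_i-a_i}{a_i}\ge\mathbb E\sum_ih(w_i/a_i)+\frac\Delta{2n^2}\ge0.$$

Since $h(t)\ge(t-1)^2/\{2\max(1,t)\}$, we have $h(w_i/a_i)\ge(w_i-a_i)^2/(36n^2)$ when $w_i\le9n$. By (S2), $\mathbb E(w_i^21\{w_i>9n\})\le C$. Thus $\Gamma\ge(\|w-a\|^2+\Delta-Cp)/(36n^2)$, which proves (c). ∎

### C.3 Proof of Theorem 2

Taking $g=a-n\mathbf 1$ in (C5) gives

$$\|w-n\mathbf 1\|^2=\frac{p(p^2-1)}3+\|w-a\|^2+4\Delta.\tag{C6}$$

In particular, (S1) implies $\rho^2\le p+2$.

Define $\mathcal D=\|\sqrt w-\sqrt{\hat w}\|^2$. Both $(s-t)\log(s/t)$ and $(s-t)^2/t$ are at least $(\sqrt s-\sqrt t)^2$, so Lemma 4(b) gives $\mathcal D\le2\,\mathbb E\langle\log\hat d,\epsilon\rangle$. Write

$$\log\hat d=x-\log a-\log(\hat w/a).$$

Then (C2) and parts (a) and (b) of Proposition 2 yield

$$\mathcal D\le Cp\rho+C(np\rho)^{1/2}\,\|\log(\hat w/a)\|.\tag{C7}$$

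We next pass from $\mathcal D$ to Stein's loss. For all $t>0$,

$$h(t)\le C(\sqrt t-1)^2\{1+\log_+(1/t)\}.$$

Take $t=w_i/\hat w_i$ and put $\beta=\nu^2/(e^2n)$. Proposition 1(b) gives $\omega\le\hat w_i\le4n$, and hence

$$\log_+(1/t)\le\log(4n/\beta)+\log_+\{\beta/\lambda_p(W)\}.$$

By (S3), the last term has mean at most $2/\nu$. Since $(\sqrt t-1)^2\le1$ when $t<1$, it follows that

$$\mathbb E\sum_ih(w_i/\hat w_i)\le C\log\Big(\frac{en}\nu\Big)\frac{\mathcal D}\omega+\frac{Cp}\nu.\tag{C8}$$

(a) Here $\omega\ge(1-\sqrt\gamma)^2n$ and $\nu\ge(1-\gamma)n$. Since $\hat w_i\ge\omega$ and $a_i\ge\omega$,

$$\|\log(\hat w/a)\|\le\frac2{\sqrt\omega}\Big(\sqrt{\mathcal D}+\frac{\|w-a\|}{\sqrt\omega}\Big)\le\frac{C_\gamma}{\sqrt n}\big(\sqrt{\mathcal D}+\sqrt p\,\rho\big).$$

Substituting into (C7) gives $\mathcal D\le C_\gamma p\rho^{3/2}+C_\gamma(p\rho\mathcal D)^{1/2}$, and so $\mathcal D\le C_\gamma p\rho^{3/2}$. By (6), (C8) and Proposition 2(c),

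$$R(\Sigma)-R_*\le\frac pn\big(C_\gamma\rho^{3/2}-c\rho^2\big).\tag{C9}$$

The expression in parentheses is bounded above as a function of $\rho$, which proves (a).

(b) Here $\omega\ge(n-p)^2/(4n)\ge n^{4/5}/4$ and $\rho\le C\sqrt n$. Also, $\hat w_i$ and $a_i$ lie in $[\omega,4n]$, so $\|\log(\hat w/a)\|\le C\sqrt n\log n$. By (C7), $\mathcal D\le Cn^{7/4}\log n$. The claim follows from (6), (C8) and $\Gamma\ge0$. ∎

### C.4 Proofs of Lemmas 3 and 4

*Proof of Lemma 3.* By scaling, we may take $\eta=1$.

(a) Let $X=\operatorname{diag}(x)$, and let $B$ be the antisymmetric matrix with entries $x_{ij}K_{ij}$. Then

$$N=K\mathbf 1,\qquad\tilde H=B\mathbf 1,\qquad B=XK-KX,\qquad\mathbf 1\mathbf 1^\top=K+XB-BX.$$

Using cyclicity of the trace and $XK^2-K^2X=BK+KB$, we obtain

$$|\tilde H|^2=-\operatorname{tr}(B^2\mathbf 1\mathbf 1^\top)=-\operatorname{tr}(KB^2),$$

$$|N|^2=\operatorname{tr}(K^2\mathbf 1\mathbf 1^\top)=\operatorname{tr}K^3-2\operatorname{tr}(KB^2).$$

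The Hermitian matrices $P_\pm=K\pm\mathrm iB$ have entries

$$(1\mp\mathrm ix_{ij})^{-1}=\int_0^\infty e^{-t}e^{\pm\mathrm itx_{ij}}\,dt,$$

so they are positive semidefinite. Since $K=(P_++P_-)/2$,

$$|N|^2-3|\tilde H|^2=\operatorname{tr}K^3+\operatorname{tr}(KB^2)=\operatorname{tr}(KP_+P_-)=\tfrac12\operatorname{tr}(P_+^2P_-)+\tfrac12\operatorname{tr}(P_+P_-^2)\ge0.$$

(b) Let $k(u)=u/(1+u^2)$ and $Q=\sum_{i,l}k'(x_{il})$. Since $k'(u)=\int_0^\infty te^{-t}\cos(tu)\,dt$, we have $Q\ge0$. Also, $\operatorname{div}\tilde H=Q-p$. Now sum the identity

$$\frac{k(u)-k(v)}{u-v}=\frac{1-uv}{(1+u^2)(1+v^2)}$$

over $u=x_{il}$ and $v=x_{jl}$ for all $i,j,l$, reading the left side as $k'(u)$ when $i=j$. This gives

$$2\langle\tilde H,H\rangle+Q=|N|^2-|\tilde H|^2.$$

Hence the left side of (b) equals $|N|^2-|\tilde H|^2+Q-2p$. ∎

*Proof of Lemma 4.* (a) The function

$$F(\ell)=\log\int\exp\Big\{-\frac12\sum_i\ell_i\theta_i(U)\Big\}\,dU$$

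is convex and permutation invariant on $\mathbb R^p$. By (S4), $\bar\theta_i=-2\,\partial F/\partial\ell_i$. Apply monotonicity of $\nabla F$ to $\ell$ and the vector obtained by exchanging $\ell_i$ and $\ell_j$. This gives $(\ell_i-\ell_j)(\bar\theta_i-\bar\theta_j)\le0$.

(b) The vectors $\delta=\log\hat d$ and $\bar\delta=-\log\bar\theta$ are ordered, and $\delta-\bar\delta=\log(\bar w/\hat w)$. The vector $\bar\delta$ is bounded, and $\delta$ has moments of all orders by Proposition 1(b). Summation by parts in (5) gives

$$\langle\alpha-\hat w,\delta\rangle=0\le\langle\alpha-\hat w,\bar\delta\rangle.$$

Therefore

$$\langle w-\hat w,\delta-\bar\delta\rangle+\langle w-\alpha,\bar\delta\rangle\le\langle w-\alpha,\delta\rangle\le\langle\epsilon,\delta\rangle,$$

where the last step uses (C1).

Now take expectations. In the first term, $w$ may be replaced by $\bar w$. For the second term, differentiating $F$ twice gives $\partial\bar\theta_i/\partial\ell_i=-\frac12\operatorname{var}(\theta_i\mid x)$. By (S5),

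$$\mathbb E\langle w-\alpha,\bar\delta\rangle=\mathbb E\sum_i\frac{\ell_i\operatorname{var}(\theta_i\mid x)}{\bar\theta_i}=\mathbb E\sum_i\frac{(w_i-\bar w_i)^2}{\bar w_i}.\qquad∎$$

## D. Proofs for Section 6

*Proof of Theorem 3(a).* Take $J=\lfloor p/2\rfloor$ in (B1). Since $p\le\sqrt n/3$, the ratios $m_j/n$ and $\mu_j/n$ tend to one uniformly. Because $1/18-0.006>1/21$, Lemma 2(b) gives

$$\sup_\Sigma R(\Sigma)-R_*\ge\frac{p-1}{42n}$$

for large $n$. On the other hand, (2) gives

$$R_0-R_*=\{1+o(1)\}\frac{(p-1)\,p(p+1)}{6n^2}\le\{1+o(1)\}\frac{p-1}{54n}.\qquad∎$$

*Proof of Theorem 3(b).* If $n/2\le p\le n-n^{9/10}$, then $R_0-R_*\ge cn$ by (2), and Theorem 2(b) gives the result for large $n$. If $C_0\sqrt n\le p\le n/2$ for a large absolute constant $C_0$, then it follows from (2) and Theorem 2(a).

It remains to rule out a sequence with $n\to\infty$, $6\sqrt n\le p\le C_0\sqrt n$ and $R(\Sigma)\ge R_0$. Along such a sequence, (C9) forces $\rho$ to be bounded. Define

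$$r=\frac{\|w-\hat w\|}{\sqrt{np}},\qquad G=\frac{\|w-n\mathbf 1\|}{\sqrt{np}},\qquad M=\frac{\|N\|}{\sqrt p}.$$

The results of Section C show that $G$, $M$, $\|\epsilon\|^2/(np)$ and $\mathcal D/p$ are bounded. By (C6), $G^2\ge12-o(1)$.

*Step 1: linearization.* By Proposition 1(b), $\hat w_i/n\to1$ uniformly. By (S2), $w_i/n-1$ is $O(n^{-1/4})$ in every fixed $L^k$, and Jensen's inequality gives the same for $\bar w_i/n-1$. Thus all of these variables are at most $n^{-1/8}$ in absolute value, outside an event whose probability decays faster than any power of $n$.

By (S2) and (S3), the variables $|w|^2$, $|\bar w|^2$ and $\sum_i|\log w_i|$ have second moments that grow at most polynomially in $n$. So the exceptional event is negligible in the following Taylor expansions.

First, $\mathcal D=\{1+o(1)\}pr^2/4+o(1)$, so $r$ is bounded. Second, (3) and (S1) give

$$R(\Sigma)-R_0=\mathbb E\sum_i\{h(w_i/\hat w_i)-h(w_i/n)\}=\frac p{2n}\{r^2-G^2+o(1)\},$$

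and hence $r^2\ge G^2-o(1)$. Third, the summands on the left side of Lemma 4(b) are non-negative, and $\|\bar w-\hat w\|^2+\|w-\bar w\|^2=npr^2$. That side is therefore at least $p\{r^2-o(1)\}$.

*Step 2: a bound on $r$.* Write $\log\hat d=x-(\log n)\mathbf 1-\log(\hat w/n)$. Lemma 4(b), (C2) and Step 1 give

$$r^2\le1+M-\frac{\mathbb E\langle\hat w,\epsilon\rangle}{np}+o(1).$$

Since $-\hat w=(w-\hat w)-\epsilon-\tilde\alpha$, the bound (C4) yields

$$-\mathbb E\langle\hat w,\epsilon\rangle\le\|w-\hat w\|\,\|\epsilon\|-\|\epsilon\|^2+4np\le np\Big(\frac{r^2}4+4\Big).$$

Consequently,

$$\tfrac34G^2\le\tfrac34r^2+o(1)\le5+M+o(1).\tag{D1}$$

*Step 3: a bound on $M$.* Because $\Psi$ is ordered,

$$\langle\tilde H,\Psi\rangle=\sum_{i<j}\frac{x_{ij}}{x_{ij}^2+\eta^2}(\Psi_i-\Psi_j)\ge0.$$

So (C3) and Lemma 3(a) give $\frac23M^2-2\le MG/\sqrt3$. Equivalently,

$$M\le\frac{\sqrt3}2G+\frac3M.\tag{D2}$$

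Pass to a subsequence along which $M$ converges and $\sqrt3\,G/2$ converges to some $y\ge3$. By (D1), $\lim M\ge y^2-5\ge4$. Then (D2) gives $y^2-5\le y+3/4$. This is impossible, since $y^2-y\ge6$ for $y\ge3$. ∎
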